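\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathcal E}
\def\M{\mathcal M}
\def\e{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Lapidus' conjecture for two classes of planar self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lapidus conjectured that a lattice self-similar set of non-integer dimension, with the open set condition, is never Minkowski measurable. We prove this for planar sets which have a \emph{neck} or whose complement is \emph{tame}. Line segments and arbitrary rotations are allowed. This settles the conjecture for all totally disconnected planar sets, all planar sets of finite type (in particular all fractal squares), and all planar sets whose pieces meet transversally at finitely many points. It also determines the Minkowski measurable planar self-similar sets of dimension one. Planar sets outside both classes, of which we know no example, are not covered.
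\end{abstract}
\maketitle

\section{\textbf{Introduction}}

Let $F\subset\R^d$ be the attractor of similitudes $S_1,\dots,S_N$, $N\ge2$, with ratios $r_i$. We always assume the open set condition: some bounded open set $O\neq\emptyset$, called \emph{feasible}, contains the sets $S_i(O)$, and these are disjoint. Let $D$ be the dimension of $F$. Write $F_w=S_w(F)$ for the cylinder of a word $w$, and $r_w$ for the ratio of $S_w$. Let $\mu$ be the Bernoulli measure with weights $r_i^D$. In the terminology of Huang, Rao, Wen and Xu \cite[Theorem 2.1]{HRWX}, $\mu$ is a \emph{box-counting measure}: the largest number of disjoint $\e$-balls centred in $F_w$ satisfies
\begin{equation}\label{eq:bcm}
\mathcal N_\e(F_w)\asymp\mu(F_w)\,\e^{-D},\qquad 0<\e\le\diam F_w .
\end{equation}
Hence the volume $V_F(\e)$ of the closed $\e$-neighbourhood $[F]_\e$ is comparable to $\e^{d-D}$. The set $F$ is \emph{Minkowski measurable} if
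$$\M=\lim_{\e\to0}\e^{D-d}\,V_F(\e)$$
exists. When does this happen?

The system is called \emph{lattice} if $r_i=r^{k_i}$ for some $r\in(0,1)$ and integers $k_i$, which we take with greatest common divisor $1$.

\begin{prop}[\cite{Gat}]\label{prop:Gat}
The attractor of a non-lattice system is Minkowski measurable.
\end{prop}

Lapidus \cite[Conjecture 3]{Lap} conjectured that lattice sets with $d-1<D<d$ are not Minkowski measurable. The conjecture is now usually stated for all non-integer $D$; see \cite{Gat,KPW}. On the line it was proved by Kombrink and Winter \cite{KW}, who completed the work of \cite{LvF}. In higher dimensions, Kombrink, Pearse and Winter obtained the following.

\begin{prop}[\cite{KPW}]\label{prop:KPW}
Let $F$ be lattice with $D\notin\mathbb Z$. Suppose that a feasible set $O$ meets $F$ and satisfies the projection condition of \cite{KPW}, and that the volume of $[F]_\e\cap O\setminus\bigcup_iS_i(O)$ is piecewise polynomial in $\e$, with finitely many pieces. Then $F$ is not Minkowski measurable.
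\end{prop}

Circular arcs which meet each other in $\partial[F]_\e$ typically destroy the piecewise polynomial form. Recently, Freiberg and Lippold \cite{FL1,FL2} went beyond Proposition \ref{prop:KPW} for two explicit families of planar dusts. To our knowledge the planar conjecture was open even under the strong separation condition.

From now on $d=2$, $D<2$ and $\diam F=1$. Closed and open discs are denoted by $B(x,s)$ and $B^\circ(x,s)$. Our first class of sets is defined by a single disc.

\begin{defi}[Neck]
A \emph{neck} of $F$ is a closed disc which is contained in a feasible open set and meets $F$ in exactly two points, these being antipodal.
\end{defi}

\begin{theorem}\label{thm:neck}
A lattice set with a neck is not Minkowski measurable.
\end{theorem}

\begin{cor}\label{cor:td}
$(i)$ If $F$ is totally disconnected, then it is Minkowski measurable if and only if the system is non-lattice.

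$(ii)$ A lattice set with $D\le1$ is Minkowski measurable if and only if $D=1$ and it lies in a line.
\end{cor}

Part $(ii)$ confirms, in the plane, a suggestion made in \cite[Section 1]{KPW} about integer dimensions.

Many connected sets have no neck. For them we count the shapes that can be seen from the complement.

\begin{defi}[Tame set]\label{def:tame}
A \emph{view} at scale $s$ is a pair $(y,U)$, where $y\in F$ and $U$ is a component of $B^\circ(y,s)\setminus F$ containing an open disc of radius $s/100$ with $y$ on its boundary. Let $\mathcal P(s)$ be the least cardinality of a set $Z\subset F$ such that every view at scale $s$ is a translate of a view $(y',U')$ with $\dist(y',Z)\le s/10$. We call $F$ \emph{tame} if $\log\mathcal P(s)=o(\log(1/s))$ as $s\to0$.
\end{defi}

\begin{theorem}\label{thm:tame}
A tame lattice set with $1<D<2$ is not Minkowski measurable.
\end{theorem}

Let $\Omega_m$ be the set of words $w=w_1\dots w_k$ with $r_w\le r^m<r_{w_1\dots w_{k-1}}$.

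\begin{theorem}\label{thm:classes}
A lattice set is tame in each of the following cases.

$(a)$ It has finite type: only finitely many maps $S_w^{-1}S_v$ occur with $v,w\in\Omega_m$, $m\ge1$, and $\dist(F_v,F_w)\le r^m$.

$(b)$ The number of $w\in\Omega_m$ with $\dist(F_w,F_j)\le r^m$ for some $j\ne w_1$ is $e^{o(m)}$.

$(c)$ There are finitely many bounded polygonal domains $G$ such that every bounded component of $\R^2\setminus F$ has the form $S_w(G)$, and the unbounded component is polygonal.

In each case $F$ is not Minkowski measurable, unless $D=1$ and $F$ lies in a line.
\end{theorem}

\begin{example}
Case $(a)$ contains every system $S_i(x)=(A_ix+d_i)/n$ with the open set condition, where $n\ge2$ is an integer, $d_i\in\mathbb Z^2$, and the $A_i$ are symmetries of the square. Thus it contains all fractal squares.

Case $(b)$ holds if the pieces meet \emph{transversally}, that is, if there are a finite set $Q$ and $c>0$ with $\dist(x,F_j)\ge c\dist(x,Q)$ for $x\in F_i$, $i\ne j$. The von Koch curves with arbitrary angle are of this kind. In case $(c)$ the polygons need not be convex.
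\end{example}

\begin{remark}
The estimate \eqref{eq:bcm}, quoted from \cite{HRWX}, says that a count at a small scale is distributed among the cylinders according to $\mu$. We use it to show that the overlaps are polynomially small, so that a Minkowski content would be approached at a polynomial rate. We then prove that the geometry of the plane forbids such a rate: on a suitable short interval, $\e V_F'''(\e)$ behaves like a positive combination of powers $\e^{-\lambda}$, and the exponent $\lambda=D$ cannot carry all the weight.

The idea that singularities of one sign cannot cancel is used on the line in \cite{KW}. The overlap estimate in Section \ref{sec:rate} is standard in renewal theory; see \cite{Gat}. Our treatment of almost critical points follows Ferry \cite{Ferry} and Fu \cite{Fu}. Formula \eqref{eq:fiala} is an instance of a classical formula for parallel curves; see \cite{Fiala}.
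\end{remark}

We do not prove the whole conjecture. Nothing is claimed for $d\ge3$, and in the plane it would remain to answer the following question in the affirmative.

\medskip
\noindent\textbf{Open problem 1.} Is every planar lattice set with $1<D<2$ and without a neck tame?
\medskip

Section \ref{sec:rate} gives the rate of convergence. Theorem \ref{thm:neck} and Corollary \ref{cor:td} are proved in Section \ref{sec:neck}. Sections \ref{sec:discs} and \ref{sec:window} study the discs that touch $F$ from outside, and Section \ref{sec:proof} deduces Theorem \ref{thm:tame}. Theorem \ref{thm:classes} is proved in Section \ref{sec:classes}.

\section{\textbf{The rate of convergence}}\label{sec:rate}

In the rest of the paper $F$ is lattice. Constants $C,c>0$ depend only on the system and may change from line to line. For a compact set $X$, let $d_X$ be the distance to $X$, and let $V_X(z)$ be the area of $[X]_z$.

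We use three standard consequences of the open set condition.
\begin{itemize}
\item A disc of radius $O(r^m)$ meets $O(1)$ of the cylinders $F_w$, $w\in\Omega_m$.
\item If $O$ is feasible, then $F\subset\overline O$ and $F\cap S_w(O)=S_w(F\cap O)$.
\item Some feasible set meets $F$ (Schief \cite{Schief}).
\end{itemize}

\begin{lemma}\label{lem:rate}
If $F$ is Minkowski measurable, then $\M>0$, and there is $\gamma>0$ such that $\e^{D-2}V_F(\e)=\M+O(\e^\gamma)$.
\end{lemma}

\begin{proof}
Positivity follows from \eqref{eq:bcm}. Choose a feasible set $O$ and a word $\kappa$ with $F_\kappa\subset O$. Given a small $\e$, let $k$ be the largest integer with $(\min_i r_i)^k\ge\sqrt\e$.

Let $w$ have length $k$, and suppose that $w=v\kappa v'$ with $v$ nonempty. Then $F_w$ is at distance at least $cr_v\ge c\sqrt\e>2\e$ from the complement of $S_v(O)$, hence from every $F_j$ with $j\ne w_1$. The other cylinders of length $k$ have total measure at most
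$$(1-r_\kappa^D)^{\lfloor (k-1)/|\kappa|\rfloor}\le C\e^{\gamma_0}$$
for some $\gamma_0>0$. By \eqref{eq:bcm}, $[F_w]_\e$ has area at most $C\mu(F_w)\e^{2-D}$. So $[F_i]_\e\cap[F_j]_\e$ has area $O(\e^{2-D+\gamma_0})$ for $i\ne j$. Therefore $f(\e)=\e^{D-2}V_F(\e)$ satisfies
$$f(\e)=\sum_i r_i^Df(\e/r_i)+O(\e^{\gamma_0}).$$

For fixed $z\in[r,1]$ this is a linear recurrence for the sequence $f(r^nz)$, with an exponentially small error. The only zero of $1-\sum_ir_i^Dx^{k_i}$ in the closed unit disc is the simple zero $x=1$. Hence $f(r^nz)$ converges exponentially fast, uniformly in $z$. Its limit is $\M$.
\end{proof}

We shall magnify $F$. For large $n$, put
$$\delta=r^n,\qquad K=\delta^{-1}F.$$
If $F$ is Minkowski measurable, then, locally uniformly in $z>0$,
\begin{equation}\label{eq:rate}
\delta^DV_K(z)=\M z^{2-D}+O(\delta^\gamma).
\end{equation}

\section{\textbf{Proofs of Theorem \ref{thm:neck} and Corollary \ref{cor:td}}}\label{sec:neck}

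For a compact set $X$, the function $\varphi_X(x)=\frac12(|x|^2-d_X(x)^2)$ is a supremum of affine functions. Hence
$$\sigma_X=\Delta\varphi_X=2\,dx-\tfrac12\Delta(d_X^2)$$
is a nonnegative measure. Since $|\nabla d_X|=1$ almost everywhere outside $X$, integration by parts gives
\begin{equation}\label{eq:parts}
\int\psi(d_X)\,d\sigma_X=\int(2\psi+z\psi')\,dV_X(z),\qquad\psi\in C_c^\infty(0,\infty).
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:neck}}]
Choose coordinates so that the neck is $B(0,\rho)\subset O$ and meets $F$ at $(\pm\rho,0)$. Suppose that $F$ is Minkowski measurable. By \eqref{eq:rate} and \eqref{eq:parts},
$$\lim_{n\to\infty}\delta^D\int\psi(d_K)\,d\sigma_K=D(2-D)\M\int\psi(z)z^{1-D}\,dz.$$
So there is $C_1$ such that, for all small $\eta>0$,
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}\delta^D\sigma_K\{|d_K-\rho|\le\eta\}\le C_1\eta.
\end{equation}

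As $x\to0$, the points of $F$ nearest to $x$ approach $\{(\pm\rho,0)\}$. Thus $d_F(x)=\rho-|x_1|+o(|x|)$, and $(\varphi_F(sx)-\varphi_F(0))/s\to\rho|x_1|$ locally uniformly as $s\to0$. The Laplacian of the limit is $2\rho$ times length on the line $x_1=0$.

Fix $\beta>0$ and put $Q=(-\beta,\beta)\times(-1,1)$. For all small $s$ we get
$$\sigma_F(sQ)\ge\rho s,\qquad |d_F-\rho|\le2\beta s\ \text{ on }sQ.$$
We may also assume that $B(x,d_F(x))\subset O$ for $x\in sQ$. Then $d_F(S_wx)=r_wd_F(x)$ for all such $x$ and all words $w$.

The cylinders in $\Omega_m$ have total measure $1$, and their ratios take a bounded number of values. So for infinitely many $n$ there are at least $c\delta^{-D}$ words with $r_w=\delta$. For these words the maps $\delta^{-1}S_w$ are isometries, and they send $O$ to disjoint sets. Hence
$$\delta^D\sigma_K\{|d_K-\rho|\le2\beta s\}\ge c\rho s.$$
This contradicts \eqref{eq:upper} when $\beta<c\rho/(2C_1)$.
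\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:td}}]
$(i)$ Take a feasible set $O$ and distinct points $p,q\in F$ with $B(p,2|p-q|)\subset O$. Let $A\ni p$ be open and closed in $F$, with $\diam A<|p-q|$. Let $y\in A$ and $y'\in F\setminus A$ realize the distance between these two sets. The closed disc with diameter $[y,y']$ lies in $O$. Any third point of this disc is at distance less than $|y-y'|$ from both $y$ and $y'$, so it is not in $F$. Thus the disc is a neck. Now apply Theorem \ref{thm:neck} and Proposition \ref{prop:Gat}.

$(ii)$ If $D<1$, then $F$ is totally disconnected. Suppose that $D=1$ and that $F$ is not totally disconnected. We show that $F$ lies in a line, as in \cite{Mat}. Since $\mathcal H^1(F)<\infty$, the set $F$ contains a rectifiable arc $\Gamma$. At almost every $y\in\Gamma$ the arc has a tangent and $\mathcal H^1(B(y,s)\cap F\setminus\Gamma)=o(s)$. By Ahlfors regularity, $F\cap B(y,s)$ lies within $o(s)$ of the tangent. So the ratio of width to diameter of the cylinders containing $y$ tends to $0$. This ratio is the same for all cylinders, and so $F$ has width $0$.

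Conversely, if $D=1$ and $F$ lies in a line, then $F$ is Minkowski measurable by \cite[Theorem 1.1(i)]{KPW}.
\end{proof}

\section{\textbf{Free discs}}\label{sec:discs}

Let $X$ be compact. A \emph{free disc} of $X$ is a disc $B^\circ(x,\rho)$ with $\rho=d_X(x)\in[1,3]$. Its \emph{contacts} are the points of $X$ on its boundary. A contact $y$ gives a \emph{contact element} $(y,u)$, where $u=(x-y)/\rho$. We have
\begin{equation}\label{eq:free}
\langle z-y,u\rangle\le\frac{|z-y|^2}{2\rho}\qquad(z\in X),
\end{equation}
with equality exactly at the contacts. Let $\E(X)$ be the set of all contact elements, with the metric $\max\{|y-y'|,|u-u'|\}$.

\begin{lemma}\label{lem:basic}
$(i)$ If $\diam X\le80$ and $0<s<1$, then $\E(X)$ is covered by $C/s$ sets of diameter at most $s$.

$(ii)$ Let $(y,u)$ and $(y',u')$ be contact elements of free discs of radii $\rho$ and $\rho'$. Suppose that these discs have further contacts at distance at least $\ell$ from $y$ and from $y'$, respectively. If the two elements are within $s\le\ell$ of each other, then $|\rho-\rho'|\le Cs/\ell$.
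\end{lemma}

\begin{proof}
$(i)$ By \eqref{eq:free}, any two elements satisfy $\langle y-y',u-u'\rangle\ge-|y-y'|^2$. It follows that $(y,u)$ is a $6$-Lipschitz function of the point $y+u/2$, which lies on the level set $\{d_X=1/2\}$. Kneser's inequality \cite{Kneser} states that $V_X(\lambda z)\le\lambda^2V_X(z)$ for $\lambda\ge1$. It shows that the $s$-neighbourhood of this level set has area $O(s)$, which gives $(i)$.

$(ii)$ Let $y_1$ be the further contact of the first disc, and put $L=|y_1-y|$. Applying \eqref{eq:free} to both discs, we get
$$\frac{L^2}{2\rho}=\langle y_1-y',u\rangle+\langle y'-y,u\rangle\le\frac{(L+s)^2}{2\rho'}+(L+s)s+\frac{s^2}2.$$
Thus $1/\rho\le1/\rho'+Cs/\ell$. The reverse inequality follows by symmetry.
\end{proof}

\begin{lemma}\label{lem:dir}
Let $a\le8$ and $\diam X\le10a$. There is a set $\Theta(X,a)$ of at most $C$ unit vectors with the following property. If $(y,u)\in\E(X)$, and some $y'\in X$ satisfies $|y'-y|\ge a/2$ and $\langle y'-y,u\rangle\ge0$, then $\dist(u,\Theta(X,a))\le Ca$.
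\end{lemma}

\begin{proof}
We may assume that $a$ is small. Take $y$ as the origin and $u$ as the upward direction. By \eqref{eq:free}, $X$ lies below height $50a^2$. Over the projection of $[y,y']$, an interval of length at least $a/4$, the upper boundary of $\conv X$ is a concave graph with values in $[0,50a^2]$. On the middle half of that interval its slope is $O(a)$.

So a part of $\partial\conv X$ of length at least $a/8$ has outer normals within $Ca$ of $u$. The perimeter of $\conv X$ is $O(a)$, where a segment is counted twice. Hence a $3Ca$-separated set of such vectors $u$ has bounded cardinality.
\end{proof}

We call $(y,u)\in\E(X)$ \emph{$s$-flat} if the half-disc $\{z\in B^\circ(y,s):\langle z-y,u\rangle>0\}$ misses $X$ and its diameter is contained in $X$. An $s$-flat element is $s'$-flat for all $s'<s$. We shall use the following property.

\medskip
\noindent(F) \emph{If $s\le1/100$, $(y,u)$ is $4s$-flat, and $(y',u')\in\E(X)$ is within $s$ of $(y,u)$, then $\langle y'-y,u\rangle=0$ and $u'=u$.}
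\medskip

Indeed, $y'$ is not above the diameter. If it were below, its free disc would meet the diameter. So $y'$ lies on the diameter, and its free disc is tangent to it.

The next lemma is the only place where we use the self-similarity of $K$ at small scales.

\begin{lemma}\label{lem:porous}
There is $c_0\in(0,1)$ with the following property. Let $p\in K$, $0<s\le a\le8$ and $X=K\cap B(p,5a)$. The points $y\in B(p,a)$ which belong to an element $(y,u)\in\E(X)$ that is not $s$-flat can be covered by $C(a/s)^{1-c_0}$ discs of radius $s$.
\end{lemma}

\begin{proof}
Let $\beta>0$ be a small constant. It suffices to treat a set $\E'$ of elements for which $y\in B(p,a)$ varies in a disc of radius $\beta a$, and $u$ is within $\beta$ of a fixed vector. We take this vector as the upward direction. By \eqref{eq:free}, the points $y$ lie on a graph with Lipschitz constant $C\beta$ over a horizontal interval of length $2\beta a$.

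We claim that $\beta$ and an integer $q\ge3$ can be chosen, depending only on the system, so that the following holds. Whenever an interval $I$ of length at most $2\beta a$ is cut into $q$ equal parts, there is a part $I'$ such that all elements of $\E'$ over $I'$ are $|I'|$-flat.

Given the claim, we discard $I'$ and subdivide the other parts in the same way, as long as the lengths are at least $s$. After $k$ steps at most $(q-1)^k$ intervals remain. This proves the lemma with $1-c_0=\log(q-1)/\log q$.

Suppose that the claim fails. Then there are counterexamples with $\beta_k\to0$, $q_k\to\infty$ and intervals $I_k$. Each $I_k$ has an element $(y_k,u_k)\in\E'$ over it. Consider the cylinders of $K$ which meet $B(y_k,3|I_k|)$, taken from one family $\Omega_m$ so that their diameters are comparable to $|I_k|$. Their number is bounded, and for large $k$ they are contained in $X$.

Rescale so that $I_k$ becomes $[0,1]$ and $y_k$ lies on the horizontal axis. Along a subsequence the cylinders become $g_{i,k}F$, where $i$ runs through a fixed finite set and the similitudes $g_{i,k}$ converge to similitudes $g_i$. By \eqref{eq:free}, every $g_iF$ lies in the closed lower half-plane. The points of $\E'$ over $[0,1]$ are within $o(1)$ of the axis.

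Let $A_i$ be the intersection of $g_iF$ with the axis. The boundary of $A_i$ in the axis is nowhere dense. So there is a closed interval $J\subset(0,1)$ such that, for each $i$, either $J\cap A_i=\emptyset$ or $J\subset A_i$.

In the first case, $g_{i,k}F$ misses a fixed box $J\times[-\eta,\eta]$ for large $k$. In the second case, $g_{i,k}F$ contains the segment $g_{i,k}g_i^{-1}J$, which converges to $J$, and it lies on or below the line of this segment.

If the second case never occurs, then $\E'$ has no element over $J$. Otherwise, there is an interval $J_k$ in the middle half of $J$, with length bounded below, over which a single one of these segments is the highest. Inside $J_k\times[-\eta,\eta]$, the rescaled set $K$ contains that segment and has no point above it. An element of $\E'$ over the middle third of $J_k$ cannot lie below the segment, since its free disc would meet it. So the element lies on the segment, and it is flat at a scale bounded below. In both cases we contradict $q_k\to\infty$.
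\end{proof}

\section{\textbf{A good interval of radii}}\label{sec:window}

In this section and the next, $F$ is tame. We fix $\gamma>0$, later to be the exponent of Lemma \ref{lem:rate}, and put
$$h=\delta^{\gamma/7},\quad T=h^{-1/20},\quad t=h^{1/4},\quad b_1=h^3,\quad b_0=h^{20/c_0}.$$
Asymptotic statements refer to $n\to\infty$, and constants may depend on $\gamma$.

\subsection{\textbf{Transfer to a few patches}}

Let $a\in[b_0,8]$ be a power of $2$. Apply Definition \ref{def:tame} at the scale $10a\delta$ and magnify by $\delta^{-1}$. We obtain a set $Z_a\subset K$ with $\#Z_a\le h^{-o(1)}$, uniformly in $a$. The sets
$$X=K\cap B(p,5a),\qquad p\in Z_a,$$
are called the \emph{patches of size $a$}. The total number of patches of all these sizes is at most $h^{-o(1)}$.

\begin{lemma}\label{lem:transfer}
Let $B$ be a free disc of $K$ with contact element $(y,u)$. For each such $a$ there are a patch $X=K\cap B(p,5a)$ and a translation $\tau$, with $\tau y\in B(p,a)$, such that:

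$(i)$ $\tau B$ is a free disc of $X$, and $\tau$ maps the contacts of $B$ in $B(y,4a)$ to contacts of $\tau B$;

$(ii)$ for $s\le a$, the element $(y,u)$ is $s$-flat in $K$ if and only if $(\tau y,u)$ is $s$-flat in $X$.
\end{lemma}

\begin{proof}
The convex set $B\cap B^\circ(y,10a)$ lies in one component $U$ of $B^\circ(y,10a)\setminus K$, and $(y,U)$ is a magnified view. Choose $p\in Z_a$ and $\tau$ so that $|\tau y-p|\le a$ and $\tau U$ is a component of $B^\circ(\tau y,10a)\setminus K$.

The boundaries of $U$ and $\tau U$ inside these two open discs are contained in $K$. Moreover,
$$B(\tau y,4a)\subset B(p,5a)\subset B^\circ(\tau y,10a).$$
The contacts in $(i)$ lie in $\partial U$, so $(i)$ follows. An element is $s$-flat exactly when its half-disc lies in the component and its diameter lies in the boundary of the component. This gives $(ii)$.
\end{proof}

Let $\Theta$ be the union of the sets $\Theta(X,a)$ over all patches. Then $\#\Theta\le h^{-o(1)}$. By Lemmas \ref{lem:dir} and \ref{lem:transfer}, there is a constant $A\ge1$ with the following property.

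\medskip
\noindent(D) \emph{Let $(y,u)$ be a contact element of a free disc of $K$, and let $b_0\le b\le6$. If the disc has another contact at distance $b$ from $y$, or if $(y,u)$ is $b$-flat, then $\dist(u,\Theta)\le Ab$.}

\subsection{\textbf{Choice of the interval}}

\begin{prop}\label{prop:window}
For large $n$ there is $\e\in[1,2]$ such that every free disc $B^\circ(x,\rho)$ of $K$ with $\rho\in W=[\e,\e+h]$ has the following properties.

{\rm(W1)} The distance from $x$ to the convex hull of the contacts exceeds $\rho/T$.

{\rm(W2)} If $(y,u)$ is a contact element and there is another contact at distance $\ell\ge b_1/4$ from $y$, then either $(y,u)$ is $4t\ell$-flat or $\dist(u,\Theta)>2At\ell$.

{\rm(W3)} If two contacts $y,y'$ realize the diameter $\ell$ of the contact set, and $\ell\ge b_1/4$, then every contact is within $b_0$ of $y$ or of $y'$.
\end{prop}

\begin{proof}
We transfer each offending disc to a patch by Lemma \ref{lem:transfer}. For each patch $X$, we show that the offending radii exclude a set of $\e$ of measure at most $h^{c}$, with a fixed $c>0$. As there are only $h^{-o(1)}$ patches, this suffices.

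\emph{Condition} (W1). Use patches of size $8$, so that all contacts are transferred. For an offending disc, each contact has another contact at distance at least $1$. Cover $\E(X)$ by $CT$ sets of diameter at most $1/T$.

Consider two offending discs $B^\circ(x,\rho)$ and $B^\circ(x',\rho')$ with contact elements in the same set. Lemma \ref{lem:basic}$(ii)$ gives $|\rho-\rho'|\le C/T$, and so $|x-x'|\le C/T$. Choose a convex combination $\sum\alpha_iy_i$ of contacts of the first disc within $\rho/T$ of $x$. Then
$$\rho'^2\le\sum\alpha_i|x'-y_i|^2=\rho^2+|x'-x|^2+2\Big\langle x'-x,\,x-\sum\alpha_iy_i\Big\rangle\le\rho^2+\frac C{T^2}.$$
By symmetry, the offending radii lie in $CT$ intervals of length $CT^{-2}$. Since $h\le T^{-2}$, they exclude measure at most $C/T$.

\emph{Condition} (W2). Use the size $a$ with $a/2<\ell\le a$. A transferred offending element is not $4ta$-flat, and its direction is within $2Ata$ of $\Theta$. By Lemma \ref{lem:porous}, such elements are covered by $Ct^{c_0-1}\#\Theta$ sets of diameter at most $ta$. By Lemma \ref{lem:basic}$(ii)$, the radii vary by at most $Ct$ on each set. They exclude measure at most $Ct^{c_0}\#\Theta\le h^{c_0/5}$.

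\emph{Condition} (W3). We first exclude the discs which have a contact $y''$ at distance more than $t\ell$ from both $y$ and $y'$. Use again the size $a$ with $a/2<\ell\le a$. The triangle $yy'y''$ has circumradius at most $3$, so its area is at least $t^2\ell^3/12$. Triangles inscribed at contacts of different free discs of $X$ have disjoint interiors, because the radical axis of the two discs separates them.

By Lemma \ref{lem:dir}, the direction $u$ at $y$ is within $Ca$ of some $\theta\in\Theta(X,a)$. By \eqref{eq:free}, $\langle z-y,\theta\rangle\le Ca^2$ for all $z\in X$, while $\langle z-y,\theta\rangle\ge-Ca^2$ at the three vertices. So the triangle is within $Ca^2$ of the support line of $X$ with outer normal $\theta$. All the triangles therefore lie in at most $C$ rectangles of size $Ca\times Ca^2$. Hence there are at most $Ct^{-2}$ offending radii, and they exclude measure at most $Ct^{-2}h=Ch^{1/2}$.

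Now choose $\e$ outside all the excluded sets. Suppose that a contact $y''$ satisfies $b_0\le|y''-y|\le t\ell$. By (D), $\dist(u,\Theta)\le At\ell$, so $(y,u)$ is $4t\ell$-flat by (W2). By (F), the contact element at $y''$ also has direction $u$. This forces $y''=y$, a contradiction. The same argument applies at $y'$, and (W3) follows.
\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:tame}}}\label{sec:proof}

Suppose that $F$ is tame and Minkowski measurable, with $1<D<2$. Take $\gamma$ from Lemma \ref{lem:rate}, let $n$ be large, and let $W$ be given by Proposition \ref{prop:window}.

\subsection{\textbf{Reduction to a finite set}}

Choose a finite set $P\subset K$ which is very close to $K$ in the Hausdorff metric. By \eqref{eq:rate}, we can arrange that
\begin{equation}\label{eq:VP}
\delta^DV_P(z)=\M z^{2-D}+O(h^7),\qquad z\in W.
\end{equation}
By compactness we can also arrange the following. For each free disc of $P$ with radius in $W$, there is a free disc of $K$ with radius in $W$ such that the centres are within $b_0$, and every contact element of the first disc is within $b_0$ of a contact element of the second.

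By (W1), the contacts of such a disc of $P$ lie on an arc of angle less than $\pi$. Let $2\phi$ be the angle of the shortest such arc. Then
\begin{equation}\label{eq:cos}
\cos\phi\ge1/(2T).
\end{equation}
If the disc has radius $z$ and $\phi>0$, we call its centre a \emph{corner at level $z$}. The endpoints of the arc give two contact elements $(y_\pm,u_\pm)$. We call $|y_+-y_-|=2z\sin\phi$ the \emph{chord} of the corner. By (W3), if the chord is at least $b_1/2$, then the contacts form two clusters, each of diameter at most $4b_0$.

The corners move along the edges of the Voronoi diagram of $P$. By \eqref{eq:cos}, the level is strictly monotone along each edge within $W$. Consider a Voronoi vertex with level in $W$ and with contacts $p_1,\dots,p_k$, in this order along the arc. As $z$ increases, the corners of the pairs $(p_i,p_{i+1})$ arrive at the vertex, and the corner of $(p_1,p_k)$ leaves it. If $|p_1-p_k|\ge b_1/2$, then exactly one of the arriving corners joins the two clusters.

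So a corner has a unique continuation, forwards and backwards in $z$, as long as its chord is at least $b_1/2$. Along this continuation, its two contact elements move continuously, apart from finitely many jumps of size at most $4b_0$.

The boundary of $[P]_z$ consists of circular arcs. If their total angle is $\omega(z)$, then $V_P'(z)=z\omega(z)$, which is continuous on $W$. The Gauss--Bonnet formula gives $\omega=2\pi\chi+2\sum\phi$, where the sum is over the corners at level $z$. The Euler characteristic $\chi$ is constant on $W$, since the angles add at each vertex. Each corner shortens both adjacent arcs at the rate $\tan\phi$. Therefore, for all but finitely many $z\in W$,
\begin{equation}\label{eq:fiala}
V_P''(z)=2\pi\chi-2\sum G(\sin\phi),\qquad G(s)=\frac s{\sqrt{1-s^2}}-\arcsin s.
\end{equation}
Since $G'(s)=s^2(1-s^2)^{-3/2}$, we have
\begin{equation}\label{eq:series}
G(s)=\sum_{k\ge1}g_ks^{2k+1}\qquad\text{with all }g_k>0.
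\end{equation}

The triangle spanned by a corner and its points $y_\pm$ lies in $[P]_z$ and has area $z^2\sin\phi\cos\phi$. The triangles of two corners at the same level are separated by the perpendicular bisector of the corners. Hence
\begin{equation}\label{eq:angles}
\delta^D\sum\sin\phi\cos\phi\le C.
\end{equation}

\subsection{\textbf{The motion of a corner}}

The next lemma says that on each side a corner sees either a fixed line or a fixed point.

\begin{lemma}\label{lem:freeze}
A corner at level $z_0\in W$ with chord $\ell\ge b_1$ can be continued through all of $W$. There is $j\in\{0,1,2\}$ such that, along the continuation,
\begin{equation}\label{eq:freeze}
\sin\phi(z)=(z_0/z)^{j/2}\sin\phi(z_0)+O(h^{17}).
\end{equation}
\end{lemma}

\begin{proof}
The two elements of the corner are within $b_0$ of contact elements $(y^0_\pm,u^0_\pm)$ of one free disc of $K$ with radius in $W$. Put $s=t|y_+^0-y_-^0|$, so that $s\asymp t\ell$. Follow the corner as long as its chord is at least $b_1/2$ and its elements stay within $s/2$ of $(y^0_\pm,u^0_\pm)$. During this time each of its elements is within $b_0$ of an element of $\E(K)$ lying within $s$ of $(y^0_\pm,u^0_\pm)$. By (W2), each side is of one of two kinds. We drop the sign $\pm$ while describing them.

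\emph{Line side:} $(y^0,u^0)$ is $4s$-flat. Then (F) gives
$$u(z)=u^0+O(b_0),\qquad\langle y(z)-y^0,u^0\rangle=O(b_0).$$

\emph{Point side:} $\dist(u^0,\Theta)>2As$. By (D), no element of $\E(K)$ within $s$ of $(y^0,u^0)$ is $b_0$-flat. By Lemma \ref{lem:porous} with $p=y^0$ and $a=1$, the points $y(z)$ are covered by $Cb_0^{c_0-1}$ discs of radius $2b_0$. They also form a chain with steps at most $4b_0$. So
$$y(z)=y^0+O(b_0^{c_0})=y^0+O(h^{20}).$$

Let $j$ be the number of point sides. We have $y_--y_+=z(u_+-u_-)$, and hence
\begin{gather*}
|y_+-y_-|^2=4z^2\sin^2\phi,\qquad |u_+-u_-|^2=4\sin^2\phi,\\
\langle y_--y_+,u_+\rangle=2z\sin^2\phi.
\end{gather*}
We use the first identity if $j=2$ and the second if $j=0$. If $j=1$, we use the third, naming the sides so that $+$ is the line side. In each case $z^j\sin^2\phi$ is constant up to $O(h^{20})$. Since $\sin\phi\ge ch^3$, this gives \eqref{eq:freeze} for as long as we follow the corner.

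It remains to show that we can follow it through $W$. By \eqref{eq:freeze} and \eqref{eq:cos}, the chord is $(1+o(1))\ell$, and $\phi$ changes by $O(Th\ell)$. The orientation of the pair $(u_+,u_-)$ does not change, because $\sin2\phi\ge c\ell/T$ is much larger than the jumps.

If $j\le1$, then one of the vectors $u_\pm$ is constant up to $O(b_0)$. If $j=2$, then the direction of $y_+-y_-$ is constant up to $O(h^{20}/\ell)$. In all cases $u_+$ and $u_-$ change by $O(Th\ell)$, and hence so does $y_+-y_-$.

If $j\ge1$, it follows that both points $y_\pm$ move by $O(Th\ell)$. If $j=0$, then their displacements $v_\pm$ satisfy
$$\langle v_\pm,u^0_\pm\rangle=O(b_0),\qquad v_--v_+=(z-z_0)(u^0_+-u^0_-)+O(b_0).$$
Taking the inner product with $u^0_+$ gives $|v_-|\sin2\phi=O(h\ell^2)$. So $|v_-|=O(Th\ell)$, and likewise for $v_+$.

Thus the elements move by $O(Th\ell)=o(s)$. The jumps are also $o(s)$ and $o(b_1)$. So neither of the two stopping conditions is ever reached.
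\end{proof}

\subsection{\textbf{Comparison of five derivatives}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:tame}}]
Let $\mathcal C$ be the set of corners at level $\e$ with chord at least $b_1$. For $x\in\mathcal C$, let $s_x=\sin\phi$, and let $j_x$ be given by Lemma \ref{lem:freeze}. Define
$$\Phi(z)=\delta^D\Big(2\pi\chi-2\sum_{x\in\mathcal C}G\big(s_x(\e/z)^{j_x/2}\big)\Big),\qquad z\in W.$$

The continuations of the corners in $\mathcal C$ are distinct. By Lemma \ref{lem:freeze}, applied backwards, they include every corner with level in $W$ and chord at least $2b_1$. By \eqref{eq:angles}, the remaining corners contribute $O(b_1^2)=O(h^6)$ to $\delta^DV_P''$.

By \eqref{eq:cos} and \eqref{eq:angles}, we have $\delta^D\sum_xs_x\le CT$ and $\delta^D\#\mathcal C\le CT/b_1$. Also $G'\le CT^3$ on the relevant range. So the errors in \eqref{eq:freeze} contribute $O(T^4h^{14})$, and \eqref{eq:fiala} yields
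$$\delta^DV_P''=\Phi+O(h^5)\qquad\text{almost everywhere on }W.$$
Moreover, $|\Phi^{(4)}|\le CT^9\delta^D\sum_xs_x\le CT^{10}=Ch^{-1/2}$.

Choose $\Psi$ with $\Psi''=\Phi$ and $\Psi=\delta^DV_P+O(h^7)$ on $W$. Put $E(z)=\Psi(z)-\M z^{2-D}$. By \eqref{eq:VP}, $E=O(h^7)$ on $W$, while $E^{(6)}=O(h^{-1/2})$. So the Taylor polynomial of degree $5$ of $E$ at $\e$ is $O(h^{11/2})$ on an interval of length $h$. Consequently,
\begin{equation}\label{eq:match}
E^{(k)}(\e)=O(h^{11/2-k})=o(1),\qquad 0\le k\le5.
\end{equation}

By \eqref{eq:series},
$$z\Psi'''(z)=\sum_{x:\,j_x\ge1}\ \sum_{k\ge1}m_{x,k}\,(\e/z)^{\lambda_{x,k}},$$
where
$$\lambda_{x,k}=\tfrac12j_x(2k+1),\qquad m_{x,k}=2\delta^D\lambda_{x,k}\,g_k\,s_x^{2k+1}>0.$$
The same operation applied to $\M z^{2-D}$ gives $\M D(D-1)(2-D)z^{-D}$. This function is annihilated by $(z\frac d{dz}+D)^2$. So \eqref{eq:match} gives
\begin{align}
\sum m_{x,k}&=\M D(D-1)(2-D)\e^{-D}+o(1),\label{eq:m0}\\
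\sum m_{x,k}(\lambda_{x,k}-D)^2&=o(1).\label{eq:m2}
\end{align}

For $k\ge2$ we have $\lambda_{x,k}\ge5/2>D+1/2$. By \eqref{eq:m2}, the terms with $k\ge2$ have total mass $o(1)$. In particular, $\delta^D\sum_{j_x\ge1}s_x^5=o(1)$. For any fixed $\eta\in(0,1/2)$, split the corners according to whether $s_x\le\eta$. Then \eqref{eq:angles} gives
$$\delta^D\sum_{j_x\ge1}s_x^3\le C\eta^2+\eta^{-2}\delta^D\sum_{j_x\ge1}s_x^5=C\eta^2+o(1).$$
So the terms with $k=1$ also have total mass $o(1)$. This contradicts \eqref{eq:m0}, because $\M>0$, $1<D<2$ and $\e\le2$.
\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:classes}}}\label{sec:classes}

We first count linear parts. In complex notation, the orthogonal part of $S_i$ is $z\mapsto e^{\mathrm i\theta_i}z$ or $z\mapsto e^{\mathrm i\theta_i}\bar z$. For a word of length $O(m)$, the orthogonal part has the same form, with angle $\sum n_i\theta_i$ for some integers $n_i=O(m)$. So the words of length $O(m)$ have only $O(m^{N+1})$ different linear parts.

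\begin{proof}[\textbf{Proof of Theorem \ref{thm:classes}}]
For $w\in\Omega_m$, put $X_w=F\cap[F_w]_{r^m}$. We claim that in cases $(a)$ and $(b)$ there are only $e^{o(m)}$ different sets $S_w^{-1}X_w$.

In case $(a)$ their number is bounded. In case $(b)$, let $v$ be the longest prefix of $w$ with $X_w\subset F_v$. If $v=w$, then $S_w^{-1}X_w=F$. Otherwise, write $w=vw'$ and $r^{m'}=r^m/r_v$. Then $1\le m'\le m$, $w'\in\Omega_{m'}$ and $X_w=S_v(X_{w'})$. By the choice of $v$, the set $X_{w'}$ is not contained in $F_{w'_1}$. So $w'$ is one of the words counted in $(b)$, and $S_w^{-1}X_w=S_{w'}^{-1}X_{w'}$. The claim follows.

Hence the pairs $(F_w,X_w)$, $w\in\Omega_m$, fall into $e^{o(m)}$ translation classes. If $r^{m+1}<s\le r^m$, then the views at scale $s$ at points of $F_w$ are determined by $X_w$. Take one pair from each class, and cover its cylinder by a bounded number of discs of radius $s/10$ centred in $F$. This gives $\mathcal P(s)\le e^{o(m)}$.

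In case $(c)$, a view at scale $s$ lies in the unbounded component or in a component $S_w(G)$ with $r_w\ge cs$. These components fall into $O(\log^{N+1}(1/s))$ translation classes. In each of them, a view is either within $Cs$ of a vertex, or it is a half-disc along an edge. So a bounded number of points for each class suffices, and $F$ is tame.

The last assertion follows from Theorem \ref{thm:tame} if $D>1$, and from Corollary \ref{cor:td}$(ii)$ if $D\le1$.
\end{proof}

\end{document}
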